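\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[part]
\newtheorem{Lemma}{Lemma}[part]
\newtheorem{Prop}{Proposition}[part]
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal stopping in mean field games: mixed strategies are exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mean field games of optimal stopping have equilibria in mixed strategies, but the system of obstacle problems which describes pure equilibria may have no solution. We prove that this is exceptional for regularizing couplings: for a generic running cost, every equilibrium is pure and the system has a solution. No monotonicity is needed. The result holds for generic costs of class $C^\alpha$ if the coupling takes values in $C^s$ with $s>\alpha$, and for generic smooth costs if the coupling is smooth. It covers the stationary problem in dimension $d\geq3$ and the time dependent problem in every dimension. The condition $s>\alpha$ is sharp, and the stationary result is false for $d=1$. Instantaneous couplings, which may jump in time, are covered for $d\geq 2$ and $\alpha<2d-2$.
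\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{General introduction}
In a mean field game (MFG) of optimal stopping, each player chooses when to leave. Until then, he pays a cost which depends on the distribution of the remaining players. Bertucci \cite{B} wrote down the system for the pure equilibria, those in which everybody leaves on first reaching the contact set of an obstacle problem. He found that this system may have no solution, in contrast with the MFG of Lasry and Lions \cite{LL}. He then introduced mixed solutions, in which indifferent players leave at random, and proved that they exist. This leaves open whether randomization is typical of these games or is an accident of special data. We show that it is an accident when the coupling is more regular than the rest of the cost.

The general existence results for these games rely on relaxation, by occupation measures \cite{BDT,DLT} or by randomized stopping times \cite{CDL,PT,FP}; see also \cite{CDD}. Equilibria without randomization have been obtained under order assumptions \cite{B,CDL,PT,FP} and in explicit models \cite{N}. A criterion for a relaxed equilibrium to be pure is given in \cite{BDT}. To our knowledge, nothing was known for general couplings and typical data. In finite games, the model for a purification theorem is that of Harsanyi \cite{H}. He perturbs the game by private information, whereas our perturbation is the same for all players and is known to them.

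Write the running cost as $h+F(m)$, where $m$ is the density of players. For a \emph{fixed} $m$, it is easy to perturb $h$ so that the optimal stopping time is unique. This is of no help, because the equilibrium moves with $h$ and may keep the players indifferent. The generic regularity theorems for the obstacle problem \cite{M,FRS}, which hold for almost every value of a parameter, do not apply for the same reason. Moreover, players can randomize on a set of measure zero, provided it has positive capacity. We therefore prove a statement which is uniform in the coupling: for a generic $h$ of class $C^\alpha$, the optimal stopping time for the cost $h+k$ is unique \emph{for all more regular functions $k$ at once}. For the game, we obtain the following.
\begin{itemize}
\item In the stationary problem with $d\geq3$, let $F$ take values in a bounded subset of $C^s$. For a generic $h$ of class $C^\alpha$ with $\alpha<s$, all mixed solutions are pure and one exists. If $F$ is smooth, this holds for a generic $h\in C^\infty$ (Theorem \ref{th:stat}).
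\item The conclusion can fail on an open set of $h$ when $\alpha\geq s$, and when $d=1$ (Propositions \ref{pr:sharp} and \ref{pr:one}). For couplings through finitely many moments, it holds exactly when $d\geq2$ (Theorem \ref{th:plane}).
\item In the time dependent problem, the first result holds in every dimension, with the same sharp threshold (Theorem \ref{th:time}). If $F$ depends on the current density $m(t)$, it need not be continuous in time. We then obtain the conclusion for $d\geq2$ and $\alpha<2d-2$ (Theorem \ref{th:inst}).
\end{itemize}

The value of a stopping problem is a concave function of the cost, and indifference is a kink of this function. We add a small Gaussian field to $h$. The diffusion is unlikely to visit any given small ball, so the value is strongly concentrated, and a kink is so improbable that we can take a union bound over $k$. To reach the sharp threshold we localize this argument. We then need to know that an obstacle problem has few local solutions, in the sense of metric entropy. The removal of kinks by a random field is in the spirit of Aizenman and Wehr \cite{AW}. The entropy bound is a nonlinear version of the iterated interior estimates of Bebendorf and Hackbusch \cite{BH}. Theorem \ref{th:plane} uses the classical principle that a concave function has few kinks of high dimension \cite{Z}.

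\subsection{The model}
We keep the setting of \cite{B}. The players follow independent Brownian motions with generator $\Delta$ in a domain $\Omega$, and they leave at the latest on reaching $\partial\Omega$. Leaving is free. As in \cite{B}, a regular exit cost can be absorbed in the running cost. In the stationary problem, players arrive with density $\rho$ and die at rate $1$. Pure equilibria solve
\[
(S)\qquad
\begin{cases}
\max(-\Delta u+u-h-F(m),\,u)=0 \text{ in }\Omega,\\
-\Delta m+m=\rho \text{ in }\{u<0\},\qquad m=0\text{ on }\{u=0\},\\
u=m=0\text{ on }\partial\Omega.
\end{cases}
\]
With a horizon $T$ and an initial density $m_0$, they solve
\[
(T)\qquad
\begin{cases}
\max(-\partial_tu-\Delta u-h-F(m),\,u)=0\text{ in }Q=(0,T)\times\Omega,\\
\partial_tm-\Delta m=0\text{ in }\{u<0\},\qquad m=0\text{ on }\{u=0\},\\
u=m=0\text{ on }(0,T)\times\partial\Omega,\\
u(T)=0,\qquad m(0)=m_0\text{ in }\{u(0)<0\}.
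\end{cases}
\]
A mixed solution need not vanish on $\{u=0\}$. One asks instead that $m$ be a nonnegative subsolution of its equation in the whole domain, and that $\int_{\{u=0\}}(h+F(m))\,m=0$.

The typical regularizing coupling in $(S)$ is
\begin{equation}\label{eq:ex}
F(m)(x)=\Phi\Big(x,\int_\Omega\theta(x,y)\,m(y)\,dy\Big),
\end{equation}
with $\Phi$ and $\theta$ smooth. In $(T)$, the integral can be taken over time and space, which models memory or delay. It can also be taken over space only at the current time. We call the coupling instantaneous in the second case.

\subsection{Assumptions}
The following assumptions and conventions are in force throughout.
\begin{itemize}
\item $\Omega\subset\R^d$ is open, bounded, connected and smooth.
\item $\rho$ and $m_0$ are nonnegative, nonzero and in $L^2(\Omega)$.
\item $h$ is a bounded Borel function, and $F$ is continuous from $L^2$ to $L^2$ with bounded functions as values. Conditions on the range of $F$ only concern the set $\cH$ of admissible densities defined in Section \ref{sec:prel}.
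\item For $s>0$, $C^s$ is the H\"older space on $\overline\Omega$, or the parabolic H\"older space on $\overline Q$. Its elements are restrictions of bounded functions $k$ which, on each ball of radius $R\leq1$, are within $\|k\|_sR^s$ of a polynomial of degree less than $s$. In the parabolic case, balls and degrees are parabolic.
\item $c^\alpha$ is the closure of $C^\infty$ in $C^\alpha$, and $c^0$ is the space of continuous functions. A set is residual if it contains a countable intersection of dense open sets.
\item $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

\part{The stationary problem}

\section{Preliminary results}\label{sec:prel}
We use notation which will let us repeat the proofs in Part 2. We set
\[
\cO=\Omega,\qquad L=\Delta-1,\qquad L_0=\Delta,\qquad \kappa=d-2.
\]
The process $Z$ is the Brownian motion with generator $\Delta$, killed at rate $1$. Once killed, it sits at a cemetery point where all functions vanish. Being killed counts as an exit from every set, and $\zeta$ is the exit time from $\cO$. The filtration contains at time $0$ an independent uniform variable, so stopping times may be randomized. All stopping times are at most $\zeta$. We write $\E_z$ or $\E_\nu$ when $Z$ starts from a point $z$ or from a measure $\nu$.

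\subsection{The obstacle problem}
For a bounded Borel function $f$, let
\[
u(z)=u_f(z)=\inf_\sigma\E_z\int_0^\sigma f(Z_t)\,dt .
\]
We use the following classical facts \cite{BL}. The function $u$ is continuous, vanishes on the boundary, belongs to $W^{2,p}$ for all $p<\infty$, and solves $\max(-Lu-f,u)=0$. Moreover, $\lambda:=Lu+f=f\one_{\{u=0\}}\geq0$ almost everywhere. With $A_t=\int_0^t\lambda(Z_{t'})\,dt'$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\E_z\int_0^\sigma f(Z_t)\,dt=u(z)+\E_z\big[A_\sigma-u(Z_\sigma)\big].
\end{equation}
Hence the first and the last optimal stopping times are
\[
\tau_0=\inf\{t\geq0: u(Z_t)=0\},\qquad \tau_1=\inf\{t\geq 0:A_t>0\}\wedge\zeta .
\]
We say that $f$ \emph{has no ties} if
\[
\operatorname{gap}(f):=\int_\Omega\E_z[\tau_1-\tau_0]\,dz=0.
\]
The optimal stopping time is then unique for every initial density.

\begin{Lemma}\label{le:stab}
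Let $\nu$ have a density in $L^2$, and let $f_n,f$ be bounded functions with $f_n\to f$ in $L^2$. Let $\sigma_n$ be stopping times such that $\E_\nu\int_0^{\sigma_n}f_n-\int u_{f_n}d\nu\to0$. Then the times $\tau_0,\tau_1$ associated with $f$ satisfy
\[
\E_\nu\big[(\tau_0-\sigma_n)^++(\sigma_n-\tau_1)^+\big]\to0 .
\]
\end{Lemma}
\begin{proof}
The occupation density of $Z$ is in $L^2$, so $\E_\nu\int_0^\zeta|f_n-f|\to0$. Thus $(\sigma_n)$ is a minimizing sequence for $f$. By \eqref{eq:ito}, $A_{\sigma_n}-u(Z_{\sigma_n})\to0$ in $L^1$, hence almost surely along a further subsequence of any subsequence. The function $t\mapsto A_t-u(Z_t)$ is lower semicontinuous on $[0,\zeta]$ and positive outside $[\tau_0,\tau_1]$. So all limit points of $\sigma_n$ lie in $[\tau_0,\tau_1]$. We conclude by dominated convergence.
\end{proof}

\subsection{The equation in $m$}
The occupation density $m^\sigma$ of a stopping time is defined by $\int fm^\sigma=\E_\rho\int_0^\sigma f(Z_t)\,dt$. These densities form a convex set, and
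\[
0\leq m^\sigma\leq m^\zeta\in L^2,\qquad \|m^\sigma-m^{\sigma'}\|_{L^1}\leq\E_\rho|\sigma-\sigma'| .
\]
Let $\cH$ be the closure of this set, which is the same in $L^1$ and in $L^2$. Let $V(f)=\int u_f\,\rho$. By the Hahn--Banach theorem, $m\in\cH$ if and only if $\int f'm\geq V(f')$ for all bounded $f'$.

A nonnegative subsolution of the equation in $m$ satisfies these inequalities, as one sees by testing against $u_{f'}$. For a mixed solution in the sense of \cite{B}, equality holds when $f'=h+F(m)$; see Lemmas 1.1 and 2.1 there. These are the only properties we need, so we take them as the definition.

\begin{Def}
A \emph{mixed solution} is a density $m\in\cH$ such that $\int fm=V(f)$, where $f=h+F(m)$. It is \emph{pure} if $m=m^{\tau_0}$, where $\tau_0$ is associated with $f$.
\end{Def}

The density $m^{\tau_0}$ is the solution in $H^1_0(\{u<0\})$ of $-\Delta m+m=\rho$, extended by $0$. Pure solutions are therefore the solutions of $(S)$.

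\begin{Prop}\label{pr:red}
Let $K$ be bounded in $L^\infty$ and compact in $L^2$. Let $\cG(K)$ be the set of $h$ such that $h+k$ has no ties for all $k\in K$.
\begin{enumerate}
\item[(i)] $\cG(K)$ is a countable intersection of open subsets of $L^\infty$.
\item[(ii)] If $h\in\cG(K)$ and $F(\cH)\subset K$, then every mixed solution is pure, and there is at least one.
\end{enumerate}
\end{Prop}
\begin{proof}
Lemma \ref{le:stab}, applied to the first and last optimal times of $f_n$, shows that $\operatorname{gap}$ is upper semicontinuous for the $L^2$ norm. Since $K$ is compact, the sets
\[
U_i=\{h:\operatorname{gap}(h+k)<1/i\text{ for all }k\in K\}
\]
are open. This proves (i).

Let $m$ be a mixed solution and write $m=\lim m^{\sigma_n}$. The sequence $(\sigma_n)$ is minimizing for $h+F(m)$, which has no ties. By Lemma \ref{le:stab}, $\sigma_n\to\tau_0$ in $L^1$, so $m=m^{\tau_0}$.

For $k\in K$, let $M(k)$ be the density $m^{\tau_0}$ associated with $h+k$. By the same lemma, $M$ is continuous from $K$ to $L^2$. Hence $M\circ F$ is a continuous map from the closed convex set $\cH$ into a compact subset of $\cH$. Schauder's theorem gives a fixed point, which is a pure solution.
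\end{proof}

\subsection{Three estimates}
For $d\geq3$, the following facts are standard.
\begin{enumerate}
\item[(E1)] For $0<\ell\leq1$, there are functions $P_\ell\geq0$ and $\phi_\ell$, supported in $B(0,\ell)$, such that
\[
v=v*\phi_\ell-P_\ell*L_0v,\qquad \|P_\ell\|_{L^1}\leq C\ell^2,\qquad \|\phi_\ell\|_{W^{1,\infty}}\leq C\ell^{-C}.
\]
One takes for $P_\ell$ the fundamental solution of $-L_0$, multiplied by a cutoff at scale $\ell$.
\item[(E2)] If $Z_0$ is uniform on a ball of radius $R$, then $Z$ visits a given ball of radius $r\leq R$ with probability at most $C(r/R)^\kappa$.
\item[(E3)] The expected exit time from a ball of radius $R$ is at most $CR^2$. If $Z_0=y$ and $R'$ is independent of $Z$ and uniform on $[R/2,R]$, the exit point from $B(y,R')$ has, off the cemetery, a density bounded by $C/|B(y,R)|$.
\end{enumerate}

\section{First properties of the system}
We begin with two examples which show what cannot be expected. In both, $G$ is the inverse of $1-\Delta$ with Dirichlet conditions, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$.

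\begin{Prop}\label{pr:sharp}
Let $K$ be convex, symmetric, bounded in $L^\infty$ and compact in $L^2$. There is a continuous monotone map $F:L^2\to K$ such that, for all $h\in K$ with at most one exception, there is no pure solution.
\end{Prop}
\begin{proof}
Let $m_*=(2-\Delta)^{-1}\rho$. By Hopf's lemma, $m_*\geq c\operatorname{dist}(\cdot,\partial\Omega)$. Hence, for $\varepsilon$ small, $\varepsilon|Gk|\leq m_*$ and $\varepsilon|G^2k|\leq m_*$ for all $k\in K$. Set $S=\varepsilon G^2$ and
\[
F(m)=\operatorname*{argmin}_{k\in K}\Big\{\tfrac12\langle Sk,k\rangle-\langle k,m-m_*\rangle\Big\}.
\]
The minimizer is unique, and it is continuous in $m$ by compactness. The optimality conditions give
\begin{equation}\label{eq:mono}
\langle F(m)-F(m'),m-m'\rangle\geq\langle S(F(m)-F(m')),F(m)-F(m')\rangle .
\end{equation}
For $h\in K$, let $m_h=m_*-Sh$. Then $m_h\geq0$ and $(1-\Delta)m_h=\rho-m_*-\varepsilon Gh\leq\rho$, so $m_h\in\cH$. Also $F(m_h)=-h$.

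Let $m$ be any mixed solution. It minimizes $\langle h+F(m),\cdot\rangle$ on $\cH$, so $\langle F(m)-F(m_h),m-m_h\rangle\leq0$. By \eqref{eq:mono}, $F(m)=-h$, and therefore $u\equiv0$. If $m$ is pure, then $m=0$ and $h=-F(0)$.
\end{proof}

If $K$ is the unit ball of $C^s$, this gives an open set of $h$ without pure solution, in $c^\alpha$ for each $\alpha\geq s$ and in $C^\infty$. If $K$ is a segment of constant functions, we see that even a smooth coupling has exceptional costs $h$.

The next example refines the one in \cite{B}, where $u$ touches the obstacle at a single point.

\begin{Prop}\label{pr:one}
Let $\Omega=(-1,1)$. There are a smooth function $h_0$ and a coupling $F(m)$, which is an increasing affine function of $\int m$, such that there is no pure solution for any $h$ close to $h_0$ in $L^\infty$.
\end{Prop}
\begin{proof}
Let $w=-x^2(1-x^2)$, $h_0=(1-\Delta)w$ and $M=\int m^\zeta$. Points are visited with positive probability. So there is $\gamma>0$ such that $\int m^{\tau_0}\leq M-2\gamma$ whenever $\{u=0\}$ meets $[-\frac12,\frac12]$. Set $F(m)=\varepsilon(\int m-M+\gamma)$, and let $\|h-h_0\|_\infty<\varepsilon\gamma$.

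Suppose that $m$ is a pure solution, and let $e=h-h_0+F(m)$. Never stopping is admissible, so $u\leq w+Ge$. Since $|Ge|\leq C\varepsilon(1-|x|)$, we have $u<0$ for $\frac12\leq|x|<1$ if $\varepsilon$ is small. If $u$ vanishes somewhere in $\Omega$, then $\int m\leq M-2\gamma$, so $e<0$ and $u<0$ in $\Omega$, a contradiction. Otherwise $m=m^\zeta$, $e>0$ and $u=w+Ge$. Then $u(0)>0$, again a contradiction.
\end{proof}

\section{Towards the absence of ties}\label{sec:lem}
\subsection{A random cost}
Fix a smooth periodic family $(\psi_j)$ of nonnegative functions, each supported in a ball of radius $1$, such that $\sum_j\psi_j^2=1$ and the supports have bounded overlap. For $r=2^{-n}$, let $(\psi_{r,j})$ be this family rescaled to size $r$. We keep only the $j$ for which the support meets $\overline\cO$. With independent standard Gaussian variables $g_{r,j}$, we set for $\beta>0$
\[
h^\beta=\sum_{r=2^{-n},\,n\geq0}r^{2+\beta}\sum_jg_{r,j}\,L\psi_{r,j}.
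\]
Almost surely, $\max_j|g_{r,j}|=O(\sqrt{1+n})$. The series then converges in $C^\alpha$ for all $\alpha<\beta$, and so $h^\beta\in c^\alpha$. By It\^o's formula, a term $L\psi$ in the running cost acts as an exit cost $\psi$, up to a constant.

\subsection{Ties are unlikely}
Fix a scale $r$, a set $J$ of indices at this scale, and $a>0$. For $g\in\R^J$, write $\xi^g=\sum_{j\in J}g_j\psi_{r,j}$. Fix also an initial law $\nu$ and a stopping time $\vartheta$. Let $p$ be such that, for each $j\in J$, the process visits the support of $\psi_{r,j}$ with probability at most $p$.

A \emph{criterion} is an optional process $Y$ such that $\sup_{t\leq\vartheta}|Y_t|$ is integrable. The distance between two criteria is $\sup_{\sigma\leq\vartheta}|\E_\nu(Y_\sigma-Y'_\sigma)|$. For $\delta>0$, we define
\[
V_Y(g)=\inf_{\sigma\leq\vartheta}\E_\nu\big[Y_\sigma+a\,\xi^g(Z_\sigma)\big],\qquad
\Gamma_Y(g)=V_Y(g)-\E' V_Y(g+\delta g'),
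\]
where $\E'$ integrates a standard Gaussian vector $g'$. The quantity $\Gamma_Y(g)$ is the average gain from adapting to a small change of the cost.

\begin{Lemma}\label{le:gauss}
There is $c_1=c_1(d)>0$ with the following property. Let $\eta\in(0,1]$, $\delta=c_1\eta/\sqrt{\log(2|J|)}$ and $e=a\delta\eta/10$.
\begin{enumerate}
\item[(i)] Let $\sigma_0\leq\sigma_1$ be two minimizers in $V_Y(g)$. Let $D$ be an event, known at time $\sigma_0$, on which $\sum_{j\in J}\psi_{r,j}(Z_{\sigma_0})^2=1$. Assume that
\[
\Prob_\nu\Big(D\cap\Big\{\sum_{j\in J}\psi_{r,j}(Z_{\sigma_0})\psi_{r,j}(Z_{\sigma_1})=0\Big\}\Big)\geq\eta .
\]
Then $\Gamma_Y(g)\geq3e$.
\item[(ii)] Let $\cY$ be a family of criteria covered by $N$ sets of diameter at most $e/2$. If $g$ is a standard Gaussian vector, then
\[
\Prob\Big(\sup_{Y\in\cY}\Gamma_Y(g)\geq3e\Big)\leq N\exp\Big(-\frac{c\,\eta^4}{p\,\log(2|J|)}\Big).
\]
\end{enumerate}
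\end{Lemma}
\begin{proof}
(i) Given $g'$, let $\sigma=\sigma_1$ on $D\cap\{\xi^{g'}(Z_{\sigma_0})\geq0\}$, and $\sigma=\sigma_0$ otherwise. Let $\tilde\sigma$ make the opposite choice. The costs of $\sigma$ and $\tilde\sigma$ add up to those of $\sigma_0$ and $\sigma_1$, so $\sigma$ is also a minimizer in $V_Y(g)$. Hence
\[
V_Y(g+\delta g')\leq V_Y(g)+a\delta\,\E_\nu\,\xi^{g'}(Z_\sigma).
\]
We apply $\E'$ for a fixed path of $Z$. Outside $D$, $\E'\xi^{g'}(Z_\sigma)=0$. On $D$, the variables $N_i=\xi^{g'}(Z_{\sigma_i})$ form a centered Gaussian pair, $N_0$ has variance $1$, and the covariance $\chi$ is at most $1$. Thus
\[
\E'\xi^{g'}(Z_\sigma)=\E'\big[N_0\one_{\{N_0<0\}}+N_1\one_{\{N_0\geq0\}}\big]=-\frac{1-\chi}{\sqrt{2\pi}} .
\]
Since $\chi=0$ on a subset of $D$ of probability at least $\eta$, we get $\Gamma_Y(g)\geq a\delta\eta/\sqrt{2\pi}\geq3e$.

(ii) For every $\sigma$, we have
\[
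\sum_{j\in J}\big(\E_\nu\psi_{r,j}(Z_\sigma)\big)^2\leq p\;\E_\nu\sum_{j\in J}\psi_{r,j}(Z_\sigma)\leq Cp .
\]
So $V_Y$ and $\Gamma_Y$ are $Ca\sqrt p$-Lipschitz in $g$. Since $g+\delta g'$ has the law of $\sqrt{1+\delta^2}\,g$,
\[
\E\,\Gamma_Y(g)\leq a\delta^2\,\E\|\xi^g\|_\infty\leq Ca\delta^2\sqrt{\log(2|J|)}\leq e
\]
if $c_1$ is small. The Gaussian concentration inequality \cite{Le} states that a $\Lambda$-Lipschitz function of $g$ exceeds its mean by $e$ with probability at most $\exp(-e^2/2\Lambda^2)$. Thus
\[
\Prob(\Gamma_Y(g)\geq2e)\leq\exp(-c\,\delta^2\eta^2/p).
\]
Finally, $|\Gamma_Y-\Gamma_{Y'}|$ is at most twice the distance between $Y$ and $Y'$. We conclude by a union bound over one criterion in each of the $N$ sets.
\end{proof}

\subsection{The obstacle problem has few local solutions}
Let $v=u_f-u_{f'}$. We claim that, in the sense of distributions in $\cO$,
\begin{equation}\label{eq:kato}
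|L_0v|\leq L_0|v|+2|f-f'| .
\end{equation}
On $\{v>0\}$ we have $u_{f'}<0$, so $L_0v\geq Lv=\lambda-(f-f')\geq-|f-f'|$. The case of $\{v<0\}$ is symmetric, and $L_0v=0$ almost everywhere on $\{v=0\}$. Hence $|L_0v|\leq\operatorname{sign}(v)L_0v+2|f-f'|$, and Kato's inequality gives \eqref{eq:kato}.

We write $2B$, $3B$, \dots\ for the dilates of a ball $B$.

\begin{Lemma}\label{le:ent}
Let $B$ have radius $R$, and let $0<\varepsilon\leq M/2$. Let $\mathcal U$ be a family of continuous $W^{2,1}_{\rm loc}$ functions on $5B\setminus\overline{3B}$, bounded by $M$. Assume that the difference $v$ of any two of them satisfies
\[
|L_0v|\leq L_0|v|+\varepsilon R^{-2}.
\]
Then $\mathcal U$ is covered by $\exp(C\log^C(M/\varepsilon))$ sets of diameter at most $C\varepsilon$ for the uniform norm on $\partial(4B)$. The constants depend only on $d$.
\end{Lemma}
\begin{proof}
By scaling, we take $B=B(0,1)$. Let $D_0=CM$ bound the diameter of $\mathcal U$ in $L^1$, and let $n=\lceil\log_2(D_0/\varepsilon)\rceil$. For $0\leq i\leq n$, define the shells
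\[
S_i=\Big\{z:\ |\operatorname{dist}(z,0)-4|<1-\frac i{2n}\Big\}.
\]

Let $\mathcal V\subset\mathcal U$ have diameter at most $D$ in $L^1(S_i)$, with $D\geq\varepsilon$ and $i<n$. We claim that $\mathcal V$ splits into $\exp(Cn^C)$ sets of diameter at most $D/2$ in $L^1(S_{i+1})$.

Take a nonnegative cutoff $\chi$, supported in $S_i$ and equal to $1$ within distance $1/4n$ of $S_{i+1}$, with $|L_0^*\chi|\leq Cn^2$. If $v$ is a difference of two elements of $\mathcal V$, then
\[
\int\chi\,|L_0v|\leq\int|v|\,L_0^*\chi+C\varepsilon\leq Cn^2D .
\]
By (E1) with $\ell=c/n$ and $c$ small,
\[
\|v-v*\phi_\ell\|_{L^1(S_{i+1})}\leq C\ell^2n^2D\leq D/4 .
\]
Now fix $w_0\in\mathcal V$. For $w\in\mathcal V$, the functions $((w-w_0)\one_{S_i})*\phi_\ell$ are bounded in $W^{1,\infty}$ by $Cn^CD$. By rounding their values on a grid of mesh $cn^{-C}$, we sort them into $\exp(Cn^C)$ classes of diameter at most $D/4$ in $L^1(S_{i+1})$. Two elements of $\mathcal V$ in the same class are at distance at most $D/2$. This proves the claim.

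After $n$ steps, $\mathcal U$ is split into $\exp(Cn^C)$ sets of diameter at most $\varepsilon$ in $L^1(S_n)$. Let $v$ be a difference of two elements of one of these sets. We have $L_0|v|\geq-\varepsilon$ and $P_{1/4}\geq0$. So (E1), applied to $|v|$, gives $|v|\leq C\|v\|_{L^1(S_n)}+C\varepsilon\leq C\varepsilon$ on $\partial(4B)$.
\end{proof}

\section{Existence of pure solutions}
\subsection{A single player}
The main step is a result on optimal stopping in which the game does not appear.

\begin{Theorem}\label{th:ties}
Let $d\geq3$, $\beta>0$ and $\varepsilon>0$, and let $h_0$ be a bounded Borel function. Almost surely, $h=h_0+\varepsilon h^\beta$ has the following property: for every $s>\beta$ and every $k\in C^s$, the cost $h+k$ has no ties.
\end{Theorem}
\begin{proof}
By a countable union, it is enough to fix $s>\beta$ and to consider $k$ in a closed ball $K$ of $C^s$. Choose $\gamma>0$ such that
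\[
(1+\gamma)(2+\beta)<2+s,
\]
and set, for $n\geq1$,
\[
R=2^{-n},\qquad r=2^{-\lceil(1+\gamma)n\rceil},\qquad a=\varepsilon r^{2+\beta},\qquad\eta=n^{-2}.
\]
Take a lattice of balls of radius $R$, with bounded overlap, such that every point is within $R/4$ of a center. Let $\mathcal B_n$ consist of those balls $B$ for which $\overline{5B}\subset\cO$. There are at most $C2^{Cn}$ of them.

\medskip
\emph{Step 1. A local problem.}
Fix $B\in\mathcal B_n$ with $n$ large. Let $\nu$ be the uniform law on $B$, and let $\vartheta'$ and $\vartheta$ be the exit times from $2B$ and $4B$. Let $J$ be the set of $j$ such that the support of $\psi_{r,j}$ meets $2B$. These supports lie in $3B$. Write
\[
h=\hat h+aL\xi^g,\qquad g=(g_{r,j})_{j\in J},
\]
so that $\hat h$ is independent of $g$. To $k\in K$ we associate $u=u_{h+k}$ and the criterion
\[
Y^{h,k}_t=\int_0^t(\hat h+k)(Z_{t'})\,dt'+u(Z_t)\one_{\{t=\vartheta\}} .
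\]
By It\^o's formula and \eqref{eq:ito}, for $\sigma\leq\vartheta$,
\[
\E_\nu\big[Y^{h,k}_\sigma+a\xi^g(Z_\sigma)\big]=\text{const}+\E_\nu\big[A_\sigma-u(Z_\sigma)\one_{\{\sigma<\vartheta\}}\big].
\]
So $\tau_0\wedge\vartheta$ and $\tau_1\wedge\vartheta$ are minimizers. Define
\[
\pi_B(z)=\Prob_z(\tau_0<\vartheta',\ \vartheta\leq\tau_1).
\]
The functions $\psi_{r,j}$, $j\in J$, vanish at $Z_\vartheta$. Lemma \ref{le:gauss}(i) with $D=\{\tau_0<\vartheta'\}$ therefore shows that
\begin{equation}\label{eq:impl}
\int\pi_B\,d\nu\geq\eta\quad\Longrightarrow\quad\Gamma_{Y^{h,k}}(g)\geq3e .
\end{equation}
Here $\log(2|J|)\leq Cn$, so $e\geq c\,r^{2+\beta}n^{-9/2}$.

\medskip
\emph{Step 2. The union bound.}
Consider the event
\[
\mathcal N_B=\Big\{\|h\|_\infty\leq1/R\ \text{ and }\ \sup_{k\in K}\Gamma_{Y^{h,k}}(g)\geq3e\Big\}.
\]
It is measurable, because $\Gamma_{Y^{h,k}}(g)$ is continuous in $(\hat h,k,g)$. We estimate its probability with $\hat h$ fixed.

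Let $\cY$ be the family of all criteria $Y^{\tilde h,k}$, where $k\in K$ and $\tilde h=\hat h+aL\xi^{\tilde g}$ for \emph{some} $\tilde g\in\R^J$ with $\|\tilde h\|_\infty\leq1/R$. This family does not depend on $g$.

By polynomial approximation, $K$ splits into at most $CR^{-C}$ classes of diameter at most $CR^s$ in $L^\infty(5B)$. Fix one class. On $5B\setminus\overline{3B}$ we have $\tilde h=\hat h$, so the corresponding costs $\tilde h+k$ differ there by at most $CR^s$. The functions $u_{\tilde h+k}$ are bounded by $C/R$. By \eqref{eq:kato} and Lemma \ref{le:ent}, they split into $\exp(Cn^C)$ sets of diameter at most $CR^{2+s}$ on $\partial(4B)$.

Since $\E_\nu\vartheta\leq CR^2$, it follows that $\cY$ is covered by $\exp(Cn^C)$ sets of diameter at most $CR^{2+s}$. By the choice of $\gamma$, this is less than $e/2$ for $n$ large. By (E2), we may take $p=C2^{-\gamma\kappa n}$. Lemma \ref{le:gauss}(ii) then gives
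\[
\Prob(\mathcal N_B)\leq\exp\big(Cn^C-c\,n^{-9}2^{\gamma\kappa n}\big).
\]
As $\kappa>0$, this is summable over $n$ and $B\in\mathcal B_n$. By \eqref{eq:impl} and the Borel--Cantelli lemma, there is almost surely an $n_0$ such that
\begin{equation}\label{eq:key}
\int\pi_B\,d\nu\leq n^{-2}\qquad\text{for all }n\geq n_0,\ B\in\mathcal B_n,\ k\in K .
\end{equation}
From now on we fix such an $h$ and some $k\in K$.

\medskip
\emph{Step 3. Starting points in $\{u<0\}$.}
For $b>0$, let $\cE_b$ be the event that $\tau_0<\zeta$, that $B(Z_{\tau_0},b)\subset\cO$, and that $Z$ visits $\cO\setminus B(Z_{\tau_0},b)$ at some time in $(\tau_0,\tau_1)$. Up to a null set, $\{\tau_0<\tau_1\}$ is the union of the events $\cE_{1/i}$. So we have to show that each $\cE_b$ is negligible.

Let $u(y)<0$, and let $\theta(R')$ denote the exit time from $B(y,R')$. Take $n\geq n_0$ such that $R=2^{-n}<b/6$, and suppose that
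\[
\cE_b\cap\{\theta(R/8)<\tau_0\leq\theta(R/4)\}
\]
is not empty. A lattice ball $B$ whose center is within $R/4$ of $y$ then belongs to $\mathcal B_n$. On this event, the path stays in $B$ until $\tau_0$ and leaves $4B$ before $\tau_1$. We apply the Markov property at time $\theta(R')$, with $R'$ uniform on $[R/16,R/8]$. On the event this time precedes $\tau_0$, and $A$ vanishes until then. By (E3) and \eqref{eq:key},
\[
\Prob_y\big(\cE_b,\ \theta(R/8)<\tau_0\leq\theta(R/4)\big)\leq\E_y\,\pi_B(Z_{\theta(R')})\leq Cn^{-2}.
\]
Since $\tau_0>0$ under $\Prob_y$, we can sum over $n\geq n_1$. For all large $n_1$, we obtain
\begin{equation}\label{eq:sum}
\sup_{y:\,u(y)<0}\Prob_y\big(\cE_b,\ \tau_0\leq\theta(2^{-n_1-2})\big)\leq C/n_1 .
\end{equation}

Now let $u(z)<0$, and let $\sigma_i$ be the first time at which $u(Z)\geq-1/i$. On $\cE_b$, we have $\sigma_i<\tau_0$ and $\sigma_i\to\tau_0$. So, for $i$ large, the path stays in $B(Z_{\sigma_i},2^{-n_1-2})$ between $\sigma_i$ and $\tau_0$. The Markov property at $\sigma_i$, \eqref{eq:sum} and Fatou's lemma give $\Prob_z(\cE_b)\leq C/n_1$. Hence $\Prob_z(\cE_b)=0$.

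\medskip
\emph{Step 4. Starting points in $\{u=0\}$.}
Let $\varphi(z)=\one_{\{u(z)=0\}}\Prob_z(\cE_b)$. For $n$ large, the balls of $\mathcal B_n$ cover $\{\varphi>0\}$, and $\varphi\leq\pi_B$ on each of them. Summing \eqref{eq:key} over these balls gives $\int_\Omega\varphi\leq Cn^{-2}$. So $\varphi=0$ almost everywhere, and $h+k$ has no ties.
\end{proof}

\subsection{The game}
We can now prove the main result of this part.

\begin{Theorem}\label{th:stat}
Let $d\geq3$.
\begin{enumerate}
\item[(i)] For each $\alpha\in[0,\infty)$, there is a residual set $\cG\subset c^\alpha$ with the following property. Let $h\in\cG$, and let $F$ take its values in a bounded subset of $C^s$ for some $s>\alpha$. Then, for every $\rho$, all mixed solutions are pure, and $(S)$ has a solution.
\item[(ii)] If $F$ takes its values in a bounded subset of $C^\infty$, as in \eqref{eq:ex}, the same conclusion holds for a residual set of $h\in C^\infty$.
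\end{enumerate}
In both cases, the players have a unique optimal stopping time at each equilibrium.
\end{Theorem}
\begin{proof}
(i) Let $K$ be a closed ball of $C^s$ with $s>\alpha$, and take $\beta\in(\alpha,s)$. By Theorem \ref{th:ties}, $h_0+\varepsilon h^\beta\in\cG(K)$ almost surely, for every $h_0\in c^\alpha$ and every $\varepsilon>0$. So $\cG(K)\cap c^\alpha$ is dense in $c^\alpha$, and it is residual by Proposition \ref{pr:red}(i). We intersect these sets over rational $s>\alpha$ and integer radii, and we apply Proposition \ref{pr:red}(ii).

(ii) Let $K$ be the closure of $F(\cH)$ in $C^\infty$. It is enough to show that the open sets $U_i$ in the proof of Proposition \ref{pr:red} are dense in $C^\infty$. Given a smooth $h_0$ and an integer $j$, take $\beta>2j$. By Theorem \ref{th:ties}, $h_0+\varepsilon h^\beta\in U_i$ almost surely. The series defining $h^\beta$ converges uniformly, together with its derivatives of order at most $j$. Since $U_i$ is open in $L^\infty$, we may replace $h^\beta$ by a partial sum. This gives a smooth element of $U_i$ which is as close to $h_0$ as we wish, together with $j$ derivatives.
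\end{proof}

\begin{Rem}
Let $F$ be as in (ii) and strictly monotone, so that the mixed solution is unique \cite{B}. Then, for every smooth $h$, it is the $L^2$ limit of pure solutions for costs $h_n\to h$ in $C^\infty$. Indeed, $\cH$ is compact in $L^2$, since its elements are dominated by $m^\zeta$ and are images under $G$ of a bounded set of measures. Limits of mixed solutions are mixed solutions, and the claim follows. It is classical that a killing rate can be approximated by absorption on small sets \cite{DM}. Here these sets are produced by the equilibrium itself.
\end{Rem}

\begin{Rem}
Suppose that $F$ is the derivative of a functional $\mathcal F$. The minimizers of $\mathcal F(m)+\int hm$ on $\cH$ are then mixed solutions. Under the assumptions of Theorem \ref{th:stat}, each of them solves the Dirichlet problem in an open set. So, for generic $h$, the minimization over open sets which is relaxed in \cite{B} has a solution.
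\end{Rem}

\subsection{The planar case}
For $d=2$ we have $\kappa=0$, and the union bound above fails. We can still treat couplings of the form $F(m)=\Phi(\cdot,\int\theta_1m,\dots,\int\theta_Nm)$, with bounded $\theta_i$ and Lipschitz $\Phi$. By Proposition \ref{pr:one}, the condition on $d$ below is sharp.

\begin{Theorem}\label{th:plane}
Let $d\geq2$. Assume that $F$ takes its values in $K=\{k_y:y\in[0,1]^N\}$, where $y\mapsto k_y$ is Lipschitz into $L^\infty$. For a residual set of $h$ in $C^\infty$, and in each $c^\alpha$, all mixed solutions are pure and $(S)$ has a solution.
\end{Theorem}
\begin{proof}
By Proposition \ref{pr:red}, it is enough to show that $\cG(K)$ is dense. This set does not depend on $\rho$, so we take $\rho=1$. Let $(\varphi_i)$ be a sequence of smooth functions which is dense in $L^2$. Set $h=h_0+\sum_i\varepsilon_ig_i\varphi_i$, where the $g_i$ are independent and uniform on $[-1,1]$. We choose $\varepsilon_i>0$ so small that the sum is as small as we wish in $C^\infty$. We show that $h\in\cG(K)$ almost surely.

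Suppose that $h+k_y$ has ties, and let $D=\{z\in\Omega:\Prob_z(\tau_1>0)=1\}$. By the Markov property and Blumenthal's law, almost surely $Z_{\tau_1}\notin D$, and $Z_{\tau_0}\in D$ on $\{\tau_0<\tau_1\}$. Points are polar, so the law of $Z_{\tau_0}$ has no atom in $\Omega$. It therefore charges $N+1$ disjoint sets $D_0,\dots,D_N\subset D$.

Let $\sigma_l=\tau_1$ if $Z_{\tau_0}\in D_l$, and $\sigma_l=\tau_0$ otherwise. These times are optimal. The distribution $L(m^{\sigma_l}-m^{\tau_0})$ is a measure. Its restriction to $D$ is the opposite of the law of $Z_{\tau_0}$ on $D_l$. Hence the functions $m^{\sigma_l}-m^{\tau_0}$ are linearly independent. So there is a set $I$ of $N+1$ indices such that the concave function
\[
W_y:\ g=(g_i)_{i\in I}\longmapsto V(h+k_y)
\]
has, at the point under consideration, a superdifferential which contains a ball of some rational radius $w>0$.

Fix $I$, $w$ and the $g_i$ with $i\notin I$. It remains to show that the set of $g$ for which this happens for some $y$ is negligible. This set is closed, jointly in all the $g_i$, so Fubini's theorem will apply.

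The functions $W_y$ are uniformly Lipschitz on $\R^{N+1}$, and $|W_y-W_{y'}|\leq C|y-y'|$. Suppose that $\partial W_y(g)\supset B(q,w)$ and $|y-y'|\leq\varepsilon$. For each $q'\in B(q,w/2)$, the function $x\mapsto W_{y'}(x)-q'\cdot x$ attains its maximum in $B(g,C\varepsilon/w)$. So the image of this ball under $\partial W_{y'}$ has measure at least $cw^{N+1}$. The images of disjoint balls overlap in null sets and lie in a fixed bounded set. For a given $y'$, such points $g$ are therefore covered by $C(w)$ balls of radius $C\varepsilon/w$. Letting $y'$ run over an $\varepsilon$-net of $[0,1]^N$, we bound the measure of our set by $C(w)\varepsilon^{-N}\varepsilon^{N+1}$, which tends to $0$.
\end{proof}

\part{The time dependent problem}

\section{Preliminary results}
We now let $Z$ be the pair formed by the time and the Brownian motion $X$, without killing. We set
\[
\cO=(-1,T)\times\Omega,\qquad L=L_0=\partial_t+\Delta,\qquad\kappa=d,
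\]
and we use the distance $\max(|t-t'|^{1/2},|x-x'|)$. The functions $\psi_{r,j}$ are rescaled parabolically, and Sobolev spaces are parabolic. Costs are extended to negative times, by $0$ for $h_0$ and with the same regularity for $k\in C^s$. This does not affect $u$ for $t\geq0$.

The source $\rho$ is replaced by the measure $m_0(x)\,dx$ on $\{t=0\}$. Likewise, $\operatorname{gap}(f)$ is now the integral of $\E_{(0,x)}[\tau_1-\tau_0]$ over $x\in\Omega$. A pure solution is the density of the diffusion absorbed on $\{u=0\}$, which is the meaning we give to $(T)$.

The facts quoted from \cite{BL} remain true. The proofs of Lemma \ref{le:stab}, Proposition \ref{pr:red} and \eqref{eq:kato} use nothing else. Lemmas \ref{le:gauss} and \ref{le:ent} use only (E1) and the scaling of $L_0$. We check that the three estimates hold for every $d\geq1$.

For (E1), we cut off the backward heat kernel, which is nonnegative and smooth away from the origin.

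For (E2), we prove more: it is enough that $X$ be uniform on a ball of radius $R$ at some fixed starting time. Its density is then at most $CR^{-d}$ at all later times. If $Z$ visits $B((t,x),r)$, then with conditional probability at least $c$, the free motion $X$ is within $2r$ of $x$ at time $t+r^2$. This last event has probability at most $C(r/R)^d$.

For (E3), the exit law from a cylinder of radius $R'$, started on its axis at the central time, has a density at most $CR^{-d}$ on the top and $CR^{-d-1}$ on the side. Averaging in $R'$ gives a density at most $CR^{-d-2}$.

\section{Couplings which are regular in time}
The next result applies, for instance, to
\[
F(m)(t,x)=\Phi\Big(t,x,\int_Q\theta(t,x,t',y)\,m(t',y)\,dy\,dt'\Big),
\]
with $\Phi$ and $\theta$ smooth.

\begin{Theorem}\label{th:time}
Theorems \ref{th:ties} and \ref{th:stat} hold for the problem $(T)$ in every dimension $d\geq1$. If $m_0\geq c\operatorname{dist}(\cdot,\partial\Omega)$, then Proposition \ref{pr:sharp} holds as well, so the condition $s>\alpha$ is sharp.
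\end{Theorem}
\begin{proof}
Since $\kappa=d>0$, Steps 1 to 3 in the proof of Theorem \ref{th:ties} apply without change. Step 4 must now be carried out on the slice $\{t=0\}$. We add to $\mathcal B_n$ a lattice of balls centered on this slice. For these balls we take for $\nu$ the uniform law on $B\cap\{t=0\}$. We have checked (E2) for such laws, so Steps 1 and 2 give \eqref{eq:key} for them too. Summing over these balls gives $\int_\Omega\varphi(0,x)\,dx\leq Cn^{-2}$, as required. Theorem \ref{th:stat} follows as before.

For Proposition \ref{pr:sharp}, let $G$ be the inverse of $\partial_t-\Delta$ with zero initial and lateral data. Set $m_*=e^{-t}m^\zeta$ and $S=\varepsilon GG^*$. Then $m_*\geq c\operatorname{dist}(\cdot,\partial\Omega)$. For $\varepsilon$ small, $m_h=m_*-Sh$ is therefore nonnegative and satisfies
\[
(\partial_t-\Delta)m_h=-m_*-\varepsilon G^*h\leq0,\qquad m_h(0)=m_0 .
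\]
The rest of the proof is unchanged.
\end{proof}

\section{Instantaneous couplings}
We now consider couplings such as
\begin{equation}\label{eq:inst}
F(m)(t,x)=\Phi\Big(t,x,\int_\Omega\theta(x,y)\,m(t,y)\,dy\Big),
\end{equation}
with $\Phi$ and $\theta$ smooth. A positive mass of players can leave at the same time, so $F(m)$ may jump and Theorem \ref{th:time} does not apply.

However, $F(\cH)$ is bounded in $BV([0,T];C^q(\overline\Omega))$ for every $q$. Indeed, for $m=m^\sigma$, the integral in \eqref{eq:inst} equals $\E_{m_0}[\theta(x,X_t)\one_{\{t<\sigma\}}]$. By It\^o's formula, its increment between $t$ and $t'$ is bounded in $C^q$ by
\[
C\big(t'-t+\Prob_{m_0}(t<\sigma\leq t')\big).
\]
The resulting bound on the variation passes to the closure $\cH$.

\begin{Theorem}\label{th:inst}
Let $d\geq2$ and $0\leq\alpha<2d-2$. There are an integer $q$ and a residual set $\cG\subset c^\alpha$ with the following property. Let $h\in\cG$, and let $F$ take its values in a bounded subset of $BV([0,T];C^q(\overline\Omega))$. Then, for every $m_0$, all mixed solutions are pure, and $(T)$ has a solution. This holds in particular for all the couplings \eqref{eq:inst}.
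\end{Theorem}
\begin{proof}
Choose $\beta\in(\alpha,2d-2)$, and then $q>2$ so large that
\[
(2+\beta)\,\mu<d,\qquad\text{where }\mu=\frac12+\frac d{q-2}.
\]
Let $K$ be a closed ball of $BV([0,T];C^q)$, for the sum of the supremum norm and the variation. It is bounded in $L^\infty$, and it is compact in $L^2$ by Helly's theorem. As in Theorem \ref{th:stat}, it is enough to show that $h=h_0+\varepsilon h^\beta\in\cG(K)$ almost surely.

\medskip
\emph{Step 1. The entropy of $K$.}
For $k\in K$, let $\Psi_k(t,x)=\int_0^tk(t',x)\,dt'$. If $Z$ starts at time $0$, It\^o's formula gives
\[
\E\int_0^\sigma k(Z_t)\,dt=\E\Big[\Psi_k(Z_\sigma)-\int_0^\sigma\Delta\Psi_k(Z_t)\,dt\Big].
\]
So the expected costs associated with $k$ and $k'$ differ by at most $C\sup_t\|\Psi_k(t)-\Psi_{k'}(t)\|_{C^2}$, uniformly in $\sigma$.

Given a small $e>0$, split $[0,T]$ at $Ce^{-1/2}$ points $t_i$, depending on $k$. We do this so that each open subinterval has length at most $e^{1/2}$ and carries a variation of $k$ at most $e^{1/2}$. Then $\Psi_k$ is within $Ce$ of its piecewise linear interpolant, in the $C^2$ norm.

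We record the points $t_i$ up to an error $e$, and the functions $\Psi_k(t_i)$ up to an error $e$ in $C^2$. A ball of $C^q$ is covered by $\exp(Ce^{-d/(q-2)})$ balls of $C^2$ of radius $e$ \cite{KT}. So there are at most $\exp(Ce^{-\mu})$ records. The interpolants are uniformly Lipschitz in $t$, so two functions $\Psi_k$ with the same record are within $Ce$ of each other.

\medskip
\emph{Step 2. The union bound.}
We apply Lemma \ref{le:gauss} in the whole domain. Let $r=2^{-n}$, $a=\varepsilon r^{2+\beta}$, $\eta=1/n$ and $\vartheta=\zeta$. Let $J$ consist of all indices at scale $r$, and let $\nu$ be the uniform law on $\{0\}\times\Omega$. The proof of (E2) allows us to take $p=Cr^d$, and the threshold in the lemma satisfies $e\geq c\,r^{2+\beta}n^{-5/2}$.

Write $h=\hat h+aL\xi^g$ as before, and let $Y^k_t=\int_0^t(\hat h+k)(Z_{t'})\,dt'$. By Step 1 and Lemma \ref{le:gauss}(ii), applied with $\hat h$ fixed,
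\[
\Prob\Big(\sup_{k\in K}\Gamma_{Y^k}(g)\geq3e\Big)\leq\exp\big(Cn^Cr^{-(2+\beta)\mu}-c\,n^{-5}r^{-d}\big).
\]
This is summable in $n$.

The times $\tau_0$ and $\tau_1$ associated with $h+k$ are minimizers in $V_{Y^k}(g)$. If $\tau_1-\tau_0>2r^2$, then no $\psi_{r,j}$ is nonzero at both $Z_{\tau_0}$ and $Z_{\tau_1}$. We apply Lemma \ref{le:gauss}(i), with $D$ the whole probability space, and the Borel--Cantelli lemma. Almost surely, for all large $n$ and all $k\in K$,
\[
\Prob_\nu\big(\tau_1-\tau_0>2\cdot4^{-n}\big)\leq1/n .
\]
Letting $n\to\infty$, we find that $h+k$ has no ties.
\end{proof}

\section{Remarks on the assumptions}
The threshold $s>\alpha$ is sharp among continuous couplings with values in $C^s$, even monotone ones. For a particular coupling, the conclusion may hold beyond it. Our results say nothing about local couplings, or about games in which the players also control their drift.

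Two cases remain open. The first is the stationary problem in the plane, for couplings which do not depend on finitely many parameters. The second is that of instantaneous couplings when $d=1$ or $\alpha\geq2d-2$, and in particular for generic $h\in C^\infty$. The exponent $2d-2$ comes from comparing the concentration rate $r^{-d}$ with the entropy of functions of bounded variation in time. We do not claim that it is optimal.

\end{document}
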